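\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[From linear relations to linear quotients]{Bounded powers of edge ideals: from linear relations to linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)\subset K[x_1,\ldots,x_n]$ be the edge ideal of an arbitrary graph $G$ with independence number $\alpha(G)$. For $\cc\in\NN^n$, let $(I(G)^s)_\cc$ be the ideal generated by the monomials of $I(G)^s$ whose exponent vectors are bounded by $\cc$. We prove that if $(I(G)^p)_\cc$ is linearly related, then $(I(G)^s)_\cc$ has linear quotients for all $s\geq p\,\alpha(G)$. For squarefree powers the same holds for all $s\geq p+\alpha(G)-1$. This extends the Nevo--Peeva theorem, in its strong form with linear quotients, from the powers of gap-free graphs to the bounded powers of all graphs. The bounds are sharp for $p=1$ and, for squarefree powers, for $\alpha(G)=2$. We also show that $\mm^{\delta-s}(I(G)^s)_\cc$ always has linear quotients, where $\delta$ is the exponent of the last nonzero bounded power. This strengthens the regularity bound of Hibi and Seyed Fakhari.
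\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $K$ be a field, $S=K[x_1,\ldots,x_n]$ and $\mm=(x_1,\ldots,x_n)$. Fix $\cc=(c_1,\ldots,c_n)\in\NN^n$. The divisors of $x_1^{c_1}\cdots x_n^{c_n}$ are the {\it $\cc$-bounded} monomials, and those which lie in a monomial ideal $I$ generate an ideal $I_\cc$. We are concerned with the {\it bounded powers} $(I(G)^s)_\cc$ of the edge ideal $I(G)$ of a simple graph $G$ on $\{x_1,\ldots,x_n\}$. They include the squarefree powers $I(G)^{[s]}$, obtained for $\cc=(1,\ldots,1)$, and the ordinary powers, obtained when all $c_i\geq s$. We write $\delta$ for the largest $s$ with $(I(G)^s)_\cc\neq0$.

Bounded powers were studied by Hibi and Seyed Fakhari \cite{HS}. They proved that the last one is polymatroidal, that all of them have linear quotients when $\overline G$ is chordal, and that $\reg(I(G)^s)_\cc\leq\delta+s$. This leaves the question of when, for a general graph, the bounded powers before the last one have linear quotients.

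For ordinary powers, the corresponding problem is that of Nevo and Peeva \cite{NP}. The ideal $I(G)$ is linearly related exactly when $G$ is gap-free, and they conjectured that in this case all large powers of $I(G)$ have linear resolutions. The conjecture was recently proved by Dupont Garc\'ia \cite{D} and by H\`a \cite{Ha}, and Chau \cite{Ch} showed that the large powers even have linear quotients. If $G$ has a gap, then no ordinary power is linearly related. Bounded powers behave differently, since they become linearly related at some point for every graph. For squarefree powers, the problem of finding this point was raised in \cite{BHZ} and solved by Navarra, Qureshi and Terai \cite{NQT}. They also proved that, when the independence number $\alpha(G)$ is two, the squarefree power following a linearly related one has a linear resolution.

In this paper we prove a Nevo--Peeva theorem, with linear quotients, for all graphs and all vectors $\cc$. Let
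$$\alpha^*(G)=\max\{\alpha(G\setminus N_G[e]) : e\in E(G)\}\leq\alpha(G)-1.$$
Suppose that $(I(G)^p)_\cc$ is linearly related. We show in Corollary \ref{NPthm} that $(I(G)^s)_\cc$ has linear quotients for all
$$s\geq p+\min\{p,\max_i c_i\}\cdot\alpha^*(G).$$
Thus $s\geq p\,\alpha(G)$ is always enough, and $s\geq p+\alpha(G)-1$ is enough for squarefree powers. The case $p=1$ gives the theorems of \cite{Ch,D,Ha} on large powers, with the exponent $\alpha^*(G)+1$. The squarefree case with $\alpha(G)=2$ upgrades the result of \cite{NQT} to linear quotients. In both cases the bound cannot be lowered (Remark \ref{sharp}).

These results follow from Theorem \ref{main}, which applies to every exponent. It provides an explicit integer $\rho\leq\delta$ such that $(I(G)^s)_\cc$ has linear quotients for $s\geq\rho$, while $\mm^{\rho-s}(I(G)^s)_\cc$ has linear quotients for $s\leq\rho$. In particular, the bound of \cite{HS} improves to $\reg(I(G)^s)_\cc\leq\max\{2s,s+\rho\}$.

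In Section \ref{sec3}, we reduce the problem to cutting a set of monomials into boxes. Section \ref{sec4} contains the main step, an estimate for the induced cycles in the complement of a graph attached to a matching. This graph is a version of Banerjee's graph of even-connections \cite{b}, and we analyze it with the Gallai--Edmonds theorem. Theorem \ref{main} is proved in Section \ref{sec5}. The ideas of adding the variables one at a time and of comparing generators by alternating paths also occur in \cite{Ch}.

\section{Preliminaries}\label{sec2}

We refer to \cite{HH} for monomial ideals and to \cite{LP} for matchings. A monomial ideal has {\it linear quotients} if its minimal monomial generators can be listed as $g_1,\ldots,g_r$ so that each ideal $(g_1,\ldots,g_{i-1}):g_i$ is generated by variables. An ideal generated in one degree is {\it linearly related} if its first syzygy module is generated by linear syzygies. The zero ideal has both properties. For monomials $u$ and $v$, we put $u:v=u/\gcd(u,v)$.

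For an edge $e$ of $G$, the set $N_G[e]$ consists of the vertices adjacent to an endpoint of $e$; it contains $e$. The graph $G$ is {\it gap-free} if $G\setminus N_G[e]$ has no edge for every $e$. Deleting the vertices with $c_i=0$ does not change the bounded powers. So we assume that all $c_i$ are positive and that $G$ has an edge.

Let $H$ be the graph with vertices $(i,j)$, where $1\leq i\leq n$ and $1\leq j\leq c_i$, in which $(i,j)$ and $(k,l)$ are adjacent if and only if $x_ix_k\in E(G)$. We call $(i,j)$ the $j$th {\it copy} of $x_i$. Copies of the same variable are {\it twins}, and each vertex is a twin of itself. Twins are not adjacent, and any permutation of twins is an automorphism of $H$. For $W\subseteq V(H)$, let $\deg_z(W)$ be the number of twins of $z$ in $W$. We abbreviate $W\cup\{z\}$ and $W\setminus\{z\}$ to $W+z$ and $W-z$.

The matching number of the induced subgraph $H[W]$ is denoted by $\nu(W)$. We call $W$ {\it matchable} if $H[W]$ has a perfect matching. Two subsets of $V(H)$ are {\it separated} if they are disjoint and no edge of $H$ joins them.

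We identify a $\cc$-bounded monomial $x_1^{a_1}\cdots x_n^{a_n}$ with the set $\{(i,j):j\leq a_i\}$, and we call such sets {\it initial}. Divisibility then becomes inclusion, and $w\in I(G)^s$ if and only if $\nu(w)\geq s$. In particular, $\delta=\nu(V(H))$.

\begin{Definition}\label{inv}
A matching of $H$ is {\it disconnected} if its vertices induce a disconnected subgraph of $H$. Let $\kappa$ be the least positive integer such that every disconnected matching has at most $\kappa$ edges. Set
$$\beta=\max_{e,F}\ \sum_{x_i\in F}\min\{\kappa,c_i\}\qquad\text{and}\qquad\rho=\min\{\delta,\kappa+\beta\},$$
where $e\in E(G)$ and $F$ is an independent set of $G\setminus N_G[e]$.
\end{Definition}

Thus, if an independent set of $H$ is separated from some edge and contains at most $\kappa$ copies of each variable, then it has at most $\beta$ elements. The next lemma explains the role of $\kappa$. For squarefree powers it is contained in \cite{NQT}.

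\begin{Lemma}\label{kappa}
If $1\leq p<\kappa$, then $(I(G)^p)_\cc$ is not linearly related.
\end{Lemma}

\begin{proof}
There is a disconnected matching with exactly $p+1$ edges. It gives a $\cc$-bounded monomial $w=w_1w_2$ of degree $2p+2$, where $w_1$ and $w_2$ are nonempty products of edges whose supports are disjoint and not joined by an edge of $G$. A generator of $(I(G)^p)_\cc$ dividing $w$ has even degree in the variables of $w_1$. This degree is $\deg w_1$ or $\deg w_1-2$, and both values occur. So these generators fall into two nonempty classes, and two of them whose least common multiple has degree $2p+1$ are in the same class. Hence, in multidegree $w$, a syzygy generated by linear syzygies has coefficient sum zero on each class. The binomial syzygy between generators from different classes does not have this property.
\end{proof}

We shall use three classical results. The first is the following case of the Gallai--Edmonds theorem \cite[Theorem 3.2.1]{LP}.

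\begin{Theorem}\label{GE}
Let $W\subseteq V(H)$ with $|W|=2\nu(W)+1$. Let $D$ be the set of all $z\in W$ such that $W-z$ is matchable, let $A$ be the set of vertices of $W\setminus D$ with a neighbor in $D$, and let $C=W\setminus(D\cup A)$. Then $H[D]$ has exactly $|A|+1$ components, all of odd order. Every maximum matching of $H[W]$ contains a perfect matching of $C$, matches $A$ into distinct components of $H[D]$, and contains a matching of each such component that misses only one of its vertices.
\end{Theorem}

Secondly, the vertex sets of the maximum matchings of $H[W]$ are the bases of a matroid on $W$ \cite{EF}. Given a total order $\prec$ on $V(H)$, we say that a set $u$ {\it precedes} a set $u'$ if the least element of their symmetric difference is in $u$. As in every matroid, a base $u$ is the first base if and only if there is no base $u+x-z$ with $x\in W\setminus u$, $z\in u$ and $x\prec z$. Moreover, if an initial segment of $(W,\prec)$ lies in some base, then it lies in the first base.

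Thirdly, a vertex of a graph is {\it simplicial} if its neighbors form a clique. By Dirac's theorem \cite{Di}, a nonempty chordal graph has a simplicial vertex. If a vertex $v$ is not adjacent to all other vertices, then the simplicial vertex can be chosen outside the closed neighborhood of $v$.

\section{Monomial ideals and box decompositions}\label{sec3}

For a $\cc$-bounded monomial $u$ and a set $X$ of variables, the {\it box} $B(u,X)$ consists of the $\cc$-bounded monomials $uw$, where $w$ is a monomial in the variables of $X$. Its {\it degree} is $\deg u$.

\begin{Definition}
Let $\Mc$ be a set of $\cc$-bounded monomials. An ordered partition $\Mc=\Mc_1\sqcup\cdots\sqcup\Mc_r$ is {\it monotone} if $j\leq i$ whenever a monomial of $\Mc_i$ divides a monomial of $\Mc_j$. The set $\Mc$ is {\it $d$-decomposable} if it is empty or has a monotone partition into boxes of degree at most $d$.
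\end{Definition}

Clearly, if all parts of a monotone partition are $d$-decomposable, then so is their union. The following proposition translates this notion into the language of prime filtrations, as in \cite{HP}.

\begin{Proposition}\label{box}
Let $J$ be an ideal generated by $\cc$-bounded monomials of degree $e$, and let $d\geq e$. If the set of all $\cc$-bounded monomials of $J$ is $d$-decomposable, then $\mm^{d-e}J$ has linear quotients and $\reg J\leq d$.
\end{Proposition}

\begin{proof}
Let $B_i=B(u_i,X_i)$, for $1\leq i\leq r$, be the boxes. Set $J_i=(u_1,\ldots,u_i)$ and $P_i=J_{i-1}:u_i$. Then $J_r=J$. For $j<i$, the monomial $\lcm(u_j,u_i)$ is a $\cc$-bounded multiple of $u_j$, so it is not in $B_i$. Hence $u_j:u_i$ is divisible by a variable $x\notin X_i$. The monomial $u_ix$ is $\cc$-bounded and is not in $B_i$. It therefore lies in an earlier box, which means that $x\in P_i$. Thus $P_i$ is generated by variables. Since $J_i/J_{i-1}\cong(S/P_i)(-\deg u_i)$, we obtain $\reg J\leq d$.

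The generators of $\mm^{d-e}J$ are the monomials of degree $d$ in $J$. Those in $J_i\setminus J_{i-1}$ have the form $u_iw$, where $w$ is any monomial of degree $d-\deg u_i$ in the variables outside $P_i$. List them by increasing $i$ and, for fixed $i$, by decreasing lexicographic order of $w$. Let $g$ come before $u_iw$.

If $g\in J_{i-1}$, then $g:u_iw$ is divisible by a variable $x\in P_i$. The monomial $xu_iw\in J_{i-1}$ is a multiple of a monomial of degree $d$ in $J_{i-1}$, which comes before $u_iw$. If $g=u_iw'$, let $x$ be the first variable whose exponents in $w$ and $w'$ differ. Then $x$ divides $g:u_iw$. Some later variable $y$ divides $w$, and $u_iwx/y$ comes before $u_iw$. Hence the list has linear quotients.
\end{proof}

\section{Matchings and holes}\label{sec4}

Throughout this section, $u\subseteq V(H)$ is a matchable set with $2t$ elements, and $M$ is a perfect matching of $H[u]$. Let $\Gamma$ be the graph on $V(H)\setminus u$ in which $x$ and $y$ are adjacent if $u+x+y$ is matchable. In this case we write $x\sim y$. The words ``neighbor'' and ``independent'' refer to $H$ unless $\Gamma$ is mentioned. Adjacent vertices of $H$ outside $u$ are adjacent in $\Gamma$, and permutations of twins outside $u$ are automorphisms of $\Gamma$.

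For $x\notin u$, let $D_x$, $A_x$ and $C_x$ be the sets given by Theorem \ref{GE} for $W=u+x$. The set $D_x$ consists of the vertices that can be reached from $x$ by an $M$-alternating path of even length in $H[u+x]$. It contains $x$, and it contains all twins in $u$ of each of its elements. Since $M$ matches $A_x$ into $D_x$, we have:
\begin{equation}\label{far}
\text{an edge of $M$ that is disjoint from $D_x$ is separated from $D_x$.}
\end{equation}
If $a\sim b$, then $H[u+a+b]$ contains an $M$-augmenting path from $a$ to $b$. We fix one and denote it, as well as its vertex set, by $Q(a,b)$. Each of its vertices is at even distance from one of its ends, so $Q(a,b)\subseteq D_a\cup D_b$.

\begin{Lemma}\label{basic}
Let $x,y\in V(\Gamma)$ be distinct and let $Y\subseteq V(\Gamma)$.
\begin{itemize}
\item[(a)] $\nu(u\cup Y)=t$ if and only if $Y$ is independent in $\Gamma$.
\item[(b)] $x\sim y$ if and only if $y$ has a neighbor in $D_x$.
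\item[(c)] Suppose that $u\cup Y$ is matchable and $Y\cap N_\Gamma[x]=\emptyset$. Then $C_x\cup Y$ is matchable and separated from $D_x$. If $x\sim y$, then $(u\cup Y)+x+y$ is matchable.
\item[(d)] If $a\sim b$ and $a,b\notin N_\Gamma[x]$, then $Q(a,b)$ is separated from $D_x$.
\item[(e)] If $x\not\sim y$, then $A_x\cap D_y=\emptyset$.
\item[(f)] If $x\not\sim y$ and $D_x\cap u$ contains a twin of $y$, then $N_\Gamma(y)\subseteq N_\Gamma(x)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The matching $M$ is maximum in $H[u\cup Y]$ if and only if there is no augmenting path. Such a path has its ends in $Y$ and its other vertices in $u$.

(b) This is immediate from the definition of $D_x$.

(c) By (b), the sets $C_x\cup Y$ and $D_x$ are separated. A perfect matching of $u\cup Y$ must join each of the $|A_x|$ odd components of $H[D_x]$ not containing $x$ to a vertex of $A_x$. This uses all of $A_x$, so the matching restricts to a perfect matching of $C_x\cup Y$. If $x\sim y$, then $y$ has a neighbor $z\in D_x$. By Theorem \ref{GE}, the set $(D_x\cup A_x)-z$ is matchable. Together with the edge $yz$, we obtain a perfect matching of $(u\cup Y)+x+y$.

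(d) Switching $M$ along $Q(a,b)$ gives a perfect matching of $u+a+b$. By the proof of (c), neither this matching nor $M$ has an edge leaving $C_x+a+b$. Hence $Q(a,b)\subseteq C_x+a+b$.

(e) Let $z\in A_x$. A perfect matching of $u+y-z$ would join the $|A_x|$ components of $H[D_x]$ not containing $x$ to distinct vertices of $A_x-z$. This is impossible.

(f) Let $y'\in D_x\cap u$ be a twin of $y$, and suppose that $z\sim y$ and $z\not\sim x$. By (b), neither $y$ nor $z$ has a neighbor in $D_x$. So $y'$ has no neighbor in $D_x$ and is not adjacent to $z$. Therefore all neighbors of $y$ in $u+x+y+z$ lie in $A_x$. Removing $A_x$ from this set leaves at least $|A_x|+3$ odd components, namely those of $H[D_x]$, the vertex $y$, and one inside $C_x+z$. Thus every matching of $H[u+x+y+z]$ misses at least three vertices. This contradicts $y\sim z$.
\end{proof}

A {\it hole} is an induced cycle of length at least four in the complement $\overline\Gamma$. Thus two distinct vertices of a hole are adjacent in $\Gamma$ exactly when they are not consecutive. We first show that the vertices of a hole have few twins in $u$.

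\begin{Lemma}\label{twins}
If $x$ lies on a hole, then $\deg_x(u)\leq\kappa-1$.
\end{Lemma}

\begin{proof}
Let $a$ and $b$ be the two vertices next to $x$ on the hole, and set $Q=Q(a,b)$. Let $x'\in u$ be a twin of $x$ and let $x'z\in M$. Since $x'\in D_x$, Lemma \ref{basic}(d) shows that $x'$ is separated from $Q$. In particular, $z\notin Q$.

Suppose that $z$ has a neighbor $q\in Q$. We may assume that $q$ is at even distance from $a$ along $Q$. Following $Q$ from $a$ to $q$ and continuing to $z$ and $x'$, we see that $x'\in D_a$. By Lemma \ref{basic}(f), we get $N_\Gamma(x)\subseteq N_\Gamma(a)$. This is false, because the other vertex next to $a$ on the hole lies in $N_\Gamma(x)\setminus N_\Gamma(a)$.

Hence the $\deg_x(u)$ edges of $M$ at the twins of $x$ are separated from $Q$. If there is at least one, then together with an edge of $Q$ they form a disconnected matching. The assertion follows.
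\end{proof}

\begin{Definition}
A {\it nested sequence} of length $\ell\geq1$ consists of holes $O_1,\ldots,O_\ell$ and vertices $y_h\in O_h$ such that $O_g\cap N_\Gamma[y_h]=\emptyset$ whenever $h<g$.
\end{Definition}

\begin{Lemma}\label{delta}
If there is a nested sequence of length $\ell$, then $t+1+\ell\leq\delta$.
\end{Lemma}

\begin{proof}
Let $a,y_\ell,b$ be consecutive vertices of $O_\ell$. The set $u+a+b$ is matchable. For each $h$, choose $y_h'\in O_h$ with $y_h'\sim y_h$. By Lemma \ref{basic}(c), we may add the pairs $\{y_h,y_h'\}$ for $h=\ell,\ell-1,\ldots,1$ in turn and keep the set matchable. The result has $2(t+1+\ell)$ elements.
\end{proof}

The following proposition is the main step of the paper. Its hypotheses will be supplied in Section \ref{sec5} by a greedy choice of $u$.

\begin{Proposition}\label{key}
Let $v\in V(\Gamma)$ and $Z\subseteq V(\Gamma)$. Assume that every $x\in Z$ satisfies the following conditions.
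\begin{itemize}
\item[(Z1)] The vertex $x$ is not a twin of $v$.
\item[(Z2)] If $z\in D_x$ is not a twin of $v$, then $\deg_z(u)\leq\deg_x(u)+1$.
\item[(Z3)] If $D_x$ contains a twin of $v$, then $x\sim v$.
\end{itemize}
If there is a nested sequence of length $\ell$ whose holes lie in $Z+v$ and whose vertices $y_h$ lie in $Z$, then $t+1+\ell\leq\kappa+\beta$.
\end{Proposition}

\begin{proof}
Set $O=O_\ell$ and $Y=\{y_1,\ldots,y_{\ell-1}\}$. By Lemma \ref{basic}(b) and (d), the set $Y$ is separated from $D_x$ for all $x\in O$, and from $Q(a,b)$ for all $a\sim b$ in $O$. For each $w\in O$, the set $Y+w$ is independent. It contains no two distinct twins. Indeed, a twin of $y_h$ on a later hole would have a $\Gamma$-neighbor on that hole, which would also be a $\Gamma$-neighbor of $y_h$.

We shall find $w\in O-v$ and $F\subseteq u$ with the following properties.
\begin{itemize}
\item[(i)] $t+1\leq|F|+\kappa$.
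\item[(ii)] The set $E=(F\cup Y)+w$ is independent and is separated from some edge of $H$.
\item[(iii)] $F\subseteq\bigcup_{x\in O-v}D_x$, and $F$ contains at most one twin of $v$.
\end{itemize}
This suffices. By (iii), (Z2) and Lemma \ref{twins}, the set $F$ contains at most $\kappa$ copies of each variable. A variable with a copy in $Y+w$ has only one copy there, and has at most $\kappa-1$ copies in $u$ by Lemma \ref{twins}. So $E$ contains at most $\kappa$ copies of each variable. Hence $|F|+\ell=|E|\leq\beta$, and (i) gives the assertion.

If $x\in O-v$ and $D_x$ contains twins of $v$, then by (Z3) they all have a common neighbor in $D_x$. So they lie in one component of $H[D_x]$, and this component contains an edge. Consequently, the last part of (iii) will be automatic in both cases below.

\vspace{0.3cm}
{\bf Case 1.} Assume that $D_w$ is not independent for some $w\in O-v$. Let $\mu\geq1$ be the number of edges of $M$ inside $D_w$, so that
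$$t=|A_w|+\mu+|C_w|/2.$$
Let $a$ and $b$ be the vertices next to $w$ on $O$. By Lemma \ref{basic}(c), the set $C_w+a+b$ is matchable and separated from $D_w$. Hence $\mu+|C_w|/2+1\leq\kappa$, and $t+1\leq|A_w|+\kappa$. Let $F$ consist of one vertex from each component of $H[D_w]$ not containing $w$. Then $|F|=|A_w|$, and $E$ is independent and separated from $Q(a,b)$. Thus (i)--(iii) hold.

\vspace{0.3cm}
{\bf Case 2.} Assume that $D_x$ is independent for all $x\in O-v$. We begin with a count. For $x\sim y$ in $O-v$, set $D=D_x\cup D_y$. Let $\mu(x,y)$ and $r(x,y)$ be the numbers of edges of $M$ contained in $D$ and disjoint from $D$, respectively. Let $F(x,y)$ be the set of vertices of $D\cap u$ whose partner in $M$ is outside $D$. Then
\begin{equation}\label{count}
t=|F(x,y)|+\mu(x,y)+r(x,y).
\end{equation}
Every vertex of $F(x,y)$ is isolated in $H[D]$. Indeed, a vertex of $u$ with a neighbor in the independent set $D_x$ lies in $A_x$, so its partner is in $D_x$; the same holds for $y$. In particular, $F(x,y)+x$ is independent and $F(x,y)$ is separated from $Q(x,y)$. Switching $M$ along $Q(x,y)\subseteq D$ gives $\mu(x,y)+1$ disjoint edges inside $D$. In view of \eqref{far}, we conclude that
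\begin{equation}\label{rpos}
\mu(x,y)+1+r(x,y)\leq\kappa\qquad\text{if }r(x,y)\geq1.
\end{equation}

Now choose consecutive vertices $x,w,y$ of $O$, all different from $v$. Let
$$x=z_0,\ z_1,\ \ldots,\ z_l=y$$
be the arc of $O$ that avoids $w$.

\vspace{0.3cm}
{\bf Claim.} Every edge $e\in M$ contained in $D_x\cup D_y$ is disjoint from $D_w\cup D_z$ for some interior vertex $z$ of this arc.

\vspace{0.3cm}
{\it Proof of the claim.} As $D_x$ and $D_y$ are independent, we may write $e=ab$ with $a\in D_x\cap A_y$ and $b\in D_y\cap A_x$. By Lemma \ref{basic}(e), neither $a$ nor $b$ is in $D_w$. Let $h\geq1$ be the least index with $a\notin D_{z_h}$. For $g<h$, if $b\in A_{z_g}$, then $b\notin D_{z_{g+1}}$ by Lemma \ref{basic}(e). If also $g+1<h$, then $b$ is adjacent to $a\in D_{z_{g+1}}$, and so $b\in A_{z_{g+1}}$. Starting from $b\in A_{z_0}$, we obtain $b\notin D_{z_h}$. Thus $e$ is disjoint from $D_{z_h}$, and $z_h\neq y$ because $b\in D_y$. This proves the claim.

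\vspace{0.3cm}
Note that $w\sim z$ for every interior vertex $z$ of the arc. Suppose first that, for some edge $e$ as in the claim, one can take $z\neq v$. Set $F=F(w,z)$. Since $r(w,z)\geq1$, property (i) follows from \eqref{count} and \eqref{rpos}. The set $F+w\subseteq D_w\cup D_z$ is separated from $e$ by \eqref{far}. The set $Y$ is separated from $e$ because $e\subseteq D_x\cup D_y$. So (ii) and (iii) hold.

It remains to consider the situation where $z=v$ for every such edge. If $\mu(x,y)\geq1$, then $w\sim v$, and by \eqref{far} all these $\mu(x,y)$ edges are separated from $Q(w,v)\subseteq D_w\cup D_v$. Hence $\mu(x,y)+1\leq\kappa$, and this is also true if $\mu(x,y)=0$. Together with \eqref{rpos}, it shows that $\mu(x,y)+1+r(x,y)\leq\kappa$ for any value of $r(x,y)$. So $F=F(x,y)$ satisfies (i). Finally, $Y+w$ is separated from $D_x\cup D_y$. Therefore $E$ is independent and separated from $Q(x,y)$, and (ii) and (iii) hold again.
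\end{proof}

\section{Edge ideals and linear quotients}\label{sec5}

We now prove the main theorem. The invariant $\rho=\min\{\delta,\kappa+\beta\}$ is that of Definition \ref{inv}.

\begin{Theorem}\label{main}
Let $G$ be any graph, let $\cc\in\NN^n$ and let $1\leq s\leq\delta$.
\begin{itemize}
\item[(a)] If $s\geq\rho$, then $(I(G)^s)_\cc$ has linear quotients.
\item[(b)] If $s\leq\rho$, then $\mm^{\rho-s}(I(G)^s)_\cc$ has linear quotients and $\reg(I(G)^s)_\cc\leq s+\rho$.
\end{itemize}
\end{Theorem}

\begin{proof}
Set $d=\max\{2s,s+\rho\}$ and $t=s-1$. Let $\Mc$ be the set of $\cc$-bounded monomials $w$ with $\nu(w)\geq s$. By Proposition \ref{box}, it is enough to show that $\Mc$ is $d$-decomposable. We refine it by monotone partitions in four steps.

\vspace{0.3cm}
{\bf Step 1.} List the vertices $(i,j)$ of $H$ in lexicographic order. Assign to $w\in\Mc$ the first vertex $v$ for which the part of $w$ up to and including $v$ has matching number $s$. Passing to a multiple of $w$ can only move $v$ earlier. So the fibers $\Mc_v$ form a monotone partition of $\Mc$.

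Fix $v=(i,k)$. Let $\Lc$ be the set of $\cc$-bounded monomials $w$ in $x_1,\ldots,x_i$ which have degree $k-1$ in $x_i$ and satisfy
$$\nu(w)=t\qquad\text{and}\qquad\nu(w+v)=t+1.$$
The elements of $\Mc_v$ are precisely the $\cc$-bounded monomials $wx_iw'$, where $w\in\Lc$ and $w'$ is a monomial in $x_i,\ldots,x_n$. A box $B(g,X)\subseteq\Lc$, with $X\subseteq\{x_1,\ldots,x_{i-1}\}$, thus gives the box $B(gx_i,X\cup\{x_i,\ldots,x_n\})\subseteq\Mc_v$, and monotonicity is preserved. It therefore suffices to show that $\Lc$ is $(d-1)$-decomposable.

\vspace{0.3cm}
{\bf Step 2.} Define a new total order $\prec$ on $V(H)$. The copies of $x_i$ come first, in their natural order. They are followed by the first copies of the other variables, then by their second copies, and so on. For $w\in\Lc$, let $u(w)$ be the first base of the matching matroid of $H[w]$. If $w$ divides $w'\in\Lc$, then every base of $w$ is a base of $w'$. Hence the sets
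$$\Lc_u=\{w\in\Lc:u(w)=u\},$$
listed by precedence of $u$, form a monotone partition of $\Lc$.

The set $u(w)$ is initial, since otherwise an exchange of twins would give an earlier base. It contains the $k-1$ copies of $x_i$ in $w$. Indeed, every maximum matching of $H[w+v]$ covers $v$ and hence, by symmetry, all twins of $v$ in $w$. Deleting the edge at $v$ gives a base of $w$ containing these twins, and they form an initial segment of $(w,\prec)$.

Fix $u$ with $\Lc_u\neq\emptyset$, and use the notation of Section \ref{sec4}. Set $P=N_\Gamma(v)$. Let $Z$ be the set of vertices $x\notin u$ that have a twin in $w\setminus u$ for some $w\in\Lc_u$. By Lemma \ref{basic}(a), for each $w\in\Lc_u$ the set $w\setminus u$ is independent in $\Gamma$ and meets $P$.

We check the hypotheses of Proposition \ref{key}. Condition (Z1) holds by the previous paragraphs. Let $x\in Z$, and let $x'$ be the first twin of $x$ outside $u$. Then $x'\in w\setminus u$ for some $w\in\Lc_u$, and $D_x\cap u=D_{x'}\cap u$. For $z\in D_x\cap u$, the set $u+x'-z$ is a base of $w$, and so
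\begin{equation}\label{prec}
z\prec x'\preceq x.
\end{equation}
Applying this to the last twin of $z$ in $u$ gives (Z2). Suppose next that $D_x$ contains a twin of $v$ and that $x\not\sim v$. Then $x'\notin P$, and Lemma \ref{basic}(f) gives $P\subseteq N_\Gamma(x')$. This is impossible, because $w\setminus u$ contains $x'$, meets $P$, and is independent in $\Gamma$. So (Z3) holds.

Conversely, suppose that $u\cup Y$ is initial, where $Y\subseteq Z$ is independent in $\Gamma$ and meets $P$. Then $u\cup Y\in\Lc$, and \eqref{prec} shows that its first base is $u$. Hence $\Lc_u$ consists exactly of these sets $u\cup Y$.

\vspace{0.3cm}
{\bf Step 3.} We consider pairs $(Y,T)$ of disjoint subsets of $Z$ such that $u\cup Y$ is initial, no vertex of $Y$ has a $\Gamma$-neighbor in $Y\cup T$, and $T$ is closed under taking twins in $Z\setminus Y$. Let $\Nc(Y,T)$ be the family of initial sets $u\cup Y\cup Y'$, where $Y'\subseteq T$ is independent in $\Gamma$ and $Y\cup Y'$ meets $P$. Then $\Lc_u=\Nc(\emptyset,Z)$.

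Let $x\in T$ be the first copy of its variable in $T$, and let $[x]$ be its set of twins. Separating the sets that contain $x$ from those that do not gives the monotone partition
\begin{equation}\label{split}
\Nc(Y,T)=\Nc(Y+x,\ T\setminus N_\Gamma[x])\ \sqcup\ \Nc(Y,\ T\setminus[x]).
\end{equation}
Both new pairs are of the same kind, and both have a smaller set $T$.

Set $T^+=T+v$ if $Y\cap P=\emptyset$, and $T^+=T$ otherwise. If $T^+$ contains a hole, choose a vertex $x\neq v$ on it. After permuting twins within $T$, we may assume that $x$ is the first copy of its variable in $T$, and we apply \eqref{split}. Starting from $(\emptyset,Z)$, we repeat this until no set $T^+$ contains a hole.

Once a vertex $x$ has been added to $Y$, all later sets $T^+$ on that branch avoid $N_\Gamma[x]$. Therefore, for each final pair with $Y\neq\emptyset$, the elements of $Y$ and the holes from which they were chosen form a nested sequence of length $|Y|$ in $Z+v$. Lemma \ref{delta} and Proposition \ref{key} yield $s+|Y|\leq\rho$. So every final pair satisfies
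\begin{equation}\label{size}
|Y|\leq d-2s.
\end{equation}

\vspace{0.3cm}
{\bf Step 4.} Let $(Y,T)$ be a pair such that $\overline\Gamma[T^+]$ is chordal. We show by induction on $|T|$ that $\Nc(Y,T)$ is $(2t+|Y|+1)$-decomposable. If $Y\cup T$ does not meet $P$, then $\Nc(Y,T)$ is empty. If $Y$ meets $P$ and $T=\emptyset$, then it is a single monomial of degree $2t+|Y|$.

Otherwise, Dirac's theorem provides a simplicial vertex $x\in T$ of $\overline\Gamma[T^+]$. When $Y\cap P=\emptyset$, we can take $x$ not adjacent to $v$ in $\overline\Gamma$, that is, $x\in P$. As before, we may assume that $x$ is the first copy of its variable in $T$. Now $Y+x$ meets $P$, and $T\setminus N_\Gamma[x]$ is independent in $\Gamma$. Hence the first part of \eqref{split} is a box of degree $2t+|Y|+1$. The induction hypothesis applies to the second part.

By \eqref{size}, all the boxes obtained have degree at most $2t+(d-2s)+1=d-1$. Thus $\Lc$ is $(d-1)$-decomposable, and the proof is complete.
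\end{proof}

The Nevo--Peeva theorem for bounded powers follows at once.

\begin{Corollary}\label{NPthm}
Let $G$ be any graph, let $p\geq1$, and suppose that $(I(G)^p)_\cc$ is linearly related. Then $(I(G)^s)_\cc$ has linear quotients for every
$$s\geq p+\min\{p,\max_ic_i\}\cdot\alpha^*(G),$$
and in particular for every $s\geq p\,\alpha(G)$. If $I(G)^{[p]}$ is linearly related, then $I(G)^{[s]}$ has linear quotients for every $s\geq p+\alpha^*(G)$, and in particular for every $s\geq p+\alpha(G)-1$.
\end{Corollary}

\begin{proof}
Lemma \ref{kappa} gives $\kappa\leq p$. Hence $\beta\leq\min\{p,\max_ic_i\}\cdot\alpha^*(G)$, and Theorem \ref{main}(a) applies.
\end{proof}

\begin{Corollary}\label{gapfree}
If $G$ is gap-free, then $I(G)^s$ has linear quotients for every $s\geq\alpha^*(G)+1$.
\end{Corollary}

\begin{proof}
Take $\cc=(s,\ldots,s)$. The graph $H$ is gap-free, so $\kappa=1$ and $\beta=\alpha^*(G)$.
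\end{proof}

For the complement of a cycle of length $n\geq5$, this exponent is $2$, whereas the exponent in \cite[Theorem 1.3]{Ch} is $\lfloor n/2\rfloor$. Next, the proof of Theorem \ref{main} shows that $\Mc$ is $(\delta+s)$-decomposable, since $\rho\leq\delta$. Proposition \ref{box} therefore gives the following stronger form of the inequality $\reg(I(G)^s)_\cc\leq\delta+s$ of \cite{HS}.

\begin{Corollary}\label{trunc}
For every graph $G$, every $\cc\in\NN^n$ and $1\leq s\leq\delta$, the ideal $\mm^{\delta-s}(I(G)^s)_\cc$ has linear quotients.
\end{Corollary}

\begin{Remark}\label{sharp}
The bound of Corollary \ref{NPthm} is attained in each of the following two families.

(1) For every $a\geq2$, there is a flag complex of dimension $a-1$ with no induced $4$-cycle and with nonzero top homology \cite{JS}. It is the independence complex of a gap-free graph $G$ with $\alpha(G)=a$, and $\reg I(G)=a+1$ by Hochster's formula. By \cite[Theorem 1.1]{DM}, we have $\reg I(G)^s\geq s+a$. So $I(G)^s$ has no linear resolution for $s<a$. With $\cc=(a,\ldots,a)$, it follows that $\rho=a$ and that the regularity bound in Theorem \ref{main}(b) is an equality for all $s\leq a$.

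(2) Let $p\geq2$, and let $\overline G$ be obtained from $K_{2p+1,2p+1}$ by deleting a perfect matching. Then $\alpha(G)=2$. By \cite{NQT}, the ideal $I(G)^{[p]}$ is linearly related and has no linear resolution. So the exponent $p+\alpha(G)-1=p+1$ cannot be lowered.
\end{Remark}

\begin{Remark}
For almost all graphs, Theorem \ref{main} decides linear quotients for all but $O(\log n)$ of the squarefree powers. Let $G$ be a uniformly random graph on $n$ vertices and let $\cc=(1,\ldots,1)$. With probability tending to one, $\delta=\lfloor n/2\rfloor$, we have $\alpha(G)\leq3\log_2n$, no two sets of size at least $3\log_2n$ are separated, and each graph $G\setminus N_G[e]$ has $(1/4+o(1))n$ vertices. Since a maximal matching of an induced subgraph misses at most $\alpha(G)$ of its vertices, it follows that $\kappa=(1/8+o(1))n$. The ideal $I(G)^{[s]}$ is not linearly related for $s<\kappa$, and it has linear quotients for $s\geq\kappa+3\log_2n$.
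\end{Remark}

\begin{Remark}
Theorem \ref{main} does not locate the first exponent with linear quotients inside the interval from $\kappa$ to $\kappa+\beta$. In particular, it does not settle the conjecture of \cite{EFHHKM} that linear quotients pass from one power of an edge ideal to all higher powers. We also do not know whether the exponent $p+\alpha^*(G)$ suffices in Corollary \ref{NPthm} for every vector $\cc$.
\end{Remark}

\end{document}
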